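\documentclass[letterpaper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\usepackage{ytableau}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of Armstrong's Conjecture for $(a, b)$-Core Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Armstrong conjectured that, for coprime $a$ and $b$, the $(a, b)$-core partitions have average size $(a - 1)(b - 1)(a + b + 1) / 24$. Aggarwal proved this for $(a, b) = (k, mk + 1)$, and Johnson proved it in general. We give a short, self-contained proof of the general statement. When an $(a, b)$-core is viewed as an $(a + b)$-core, its size is given by the variance of a closed walk with steps $a$ and $-b$, and symmetry determines the average of this variance.
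\end{abstract}

\section{Introduction}

Let $\lambda = (\lambda_1, \ldots , \lambda_r)$ be a {\itshape partition}, that is, a possibly empty list of integers $\lambda_1 \ge \cdots \ge \lambda_r > 0$. Its {\itshape Young diagram} has $\lambda_i$ cells in the $i$th row from the top, with the rows aligned on the left, and its {\itshape size} $|\lambda|$ is the total number of cells. The {\itshape hook length} of a cell counts the cell itself, the later cells in its row, and the lower cells in its column. We call $\lambda$ a {\itshape $c$-core} if $c$ is not one of its hook lengths, and an {\itshape $(a, b)$-core} if it is both an $a$-core and a $b$-core. Anderson \cite{And} showed that for coprime $a$ and $b$ the number of $(a, b)$-cores is $\binom{a + b}{a} / (a + b)$.

We use only the classical encoding of a partition by its first-column hook lengths (see \cite[Section 2.7]{JK}). Write $\N = \{ 0, 1, 2, \ldots \}$, and set
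\[
I_{\lambda} = \{ \lambda_i + r - i : 1 \le i \le r \}, \qquad M_{\lambda} = \N \setminus I_{\lambda}.
\]
The map $\lambda \mapsto I_{\lambda}$ is a bijection from partitions to finite sets of positive integers, and
\begin{equation}
\label{size}
|\lambda| = \sum_{t \in I_{\lambda}} t - \binom{r}{2}.
\end{equation}
Number the unit edges of the southeast boundary of the diagram $0, 1, 2, \ldots$, starting at the bottom left corner and continuing east forever after the top right corner. The vertical edges receive the labels in $I_{\lambda}$, and the horizontal edges receive those in $M_{\lambda}$. Cells correspond to pairs $s < t$, where $s \in M_{\lambda}$ labels the foot of the cell's column and $t \in I_{\lambda}$ labels the end of its row, and the hook length is $t - s$. Hence
\begin{equation}
\label{core}
\text{$\lambda$ is a $c$-core} \quad \Longleftrightarrow \quad M_{\lambda} + c \subseteq M_{\lambda}.
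\end{equation}

For example, the partition $(4, 2, 1, 1)$ in Figure 1 has $I_{\lambda} = \{ 1, 2, 4, 7 \}$ and size $14 - \binom{4}{2} = 8$. It is a $(3, 5)$-core, and accordingly $M_{\lambda} = \{ 0, 3, 5, 6, 8, 9, 10, \ldots \}$ is closed under adding $3$ and $5$.

\begin{figure}[t]
\begin{center}
\begin{ytableau}
7 & 4 & 2 & 1 \\
4 & 1 \\
2 \\
1
\end{ytableau}
\caption{The hook lengths of the $(3, 5)$-core $(4, 2, 1, 1)$.}
\end{center}
\end{figure}

The following prediction of Armstrong dates from 2011 and appears in \cite{AHJ}.

\begin{conj}
\label{conjecture}
For coprime positive integers $a$ and $b$, the $(a, b)$-cores have average size $(a - 1)(b - 1)(a + b + 1) / 24$.
\end{conj}

Stanley and Zanello \cite{SZ} settled the case $b = a + 1$ by a recursion on order ideals. Aggarwal \cite{Agg} extended their method to $(a, b) = (k, mk + 1)$, using a system of generating functions and a computer verification. Johnson \cite{Joh} then proved the full conjecture by applying Ehrhart theory to a simplex in the lattice of $a$-cores, and Wang \cite{Wan} replaced Ehrhart reciprocity by explicit summation in Johnson's coordinates.

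The shortest earlier route that we know, and the work closest to ours, is due to Even-Zohar \cite{EZ}. He expresses the size of a core through the number of alternating subwords of length four in Anderson's lattice path, and the average then follows from the cycle lemma. His formula is proved by an induction on adjacent transpositions, whose base case is the theorem of Olsson and Stanton \cite{OS} on the size of the largest $(a, b)$-core. Combining it with a formula of Persson \cite{Per}, he also relates the size to Watson's $U^2$ statistic, which is a normalized variance of the heights of the path.

Here we reach that variance directly, by working modulo $a + b$ instead of modulo $a$. This choice removes the induction, the subword counts, and the appeals to Anderson, Olsson--Stanton, and Persson. It also makes the steps of the path freely permutable, so that the average can be read off from one trivial example. We obtain the whole conjecture, and in particular the main theorem of \cite{Agg}.

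\begin{thm}
\label{main}
Let $a$ and $b$ be coprime positive integers. There are $\binom{a + b}{a} / (a + b)$ partitions that are $(a, b)$-cores, and Conjecture \ref{conjecture} holds for them. In particular, for all integers $k, m \ge 1$, the sizes of the $(k, mk + 1)$-cores add up to
\begin{equation}
\label{total}
\frac{mk (k - 1) \big( (m + 1) k + 2 \big)}{24 (mk + 1)} \binom{(m + 1) k}{k}.
\end{equation}
\end{thm}

\noindent Section 2 illustrates the idea in a small case. The general proof is in Section 3 and relies only on \eqref{size} and \eqref{core}. The known antecedents of its steps are recorded in Section 4.

\section{Proof of Theorem 1.2 When $(a, b) = (2, 5)$}

By \eqref{core}, the $(2, 5)$-cores correspond to the sets $I_{\lambda} = \emptyset$, $\{ 1 \}$, and $\{ 1, 3 \}$. Their sizes are $0$, $1$, and $3$, so there are $\binom{7}{2} / 7 = 3$ of them and their average size is $4 / 3$, as claimed.

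To see the pattern that generalizes, take the least element of $M_{\lambda}$ in each residue class modulo $2 + 5 = 7$, and visit the classes in the cyclic order $0, 2, 4, 6, 1, 3, 5$.
\[
\begin{array}{c|c|l|c}
\lambda & |\lambda| & \text{closed walk} & \text{variance of the seven points} \\ \hline
\emptyset & 0 & 0 \to 2 \to 4 \to 6 \to 1 \to 3 \to 5 \to 0 & 4 \\
(1) & 1 & 0 \to 2 \to 4 \to 6 \to 8 \to 3 \to 5 \to 0 & 6 \\
(2, 1) & 3 & 0 \to 2 \to 4 \to 6 \to 8 \to 10 \to 5 \to 0 & 10
\end{array}
\]
In each row the variance is $4 + 2 |\lambda|$. The three walks, each read from its seven starting points, give all $21$ orderings of five steps $+2$ and two steps $-5$. The average variance is $20 / 3 = ab (a + b + 1) / 12$. The three propositions below explain these three observations.

\section{Proof of Theorem 1.2}

Put $n = a + b$. The {\itshape variance} of a list or set of $n$ real numbers is
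\[
\Var (h_1, \ldots , h_n) = \frac{1}{n} \sum_{i = 1}^n h_i^2 - \bigg( \frac{1}{n} \sum_{i = 1}^n h_i \bigg)^2.
\]
It is invariant under translation, and any $n$ consecutive integers have variance $v = (n^2 - 1) / 12$.

By \eqref{core}, every $(a, b)$-core is an $n$-core. For an $n$-core $\lambda$, let $H_{\lambda} = M_{\lambda} \setminus (M_{\lambda} + n)$. This set consists of the least element of $M_{\lambda}$ in each residue class modulo $n$, and $M_{\lambda} = H_{\lambda} + n \N$. Conversely, if $H$ is a complete residue system modulo $n$ with minimum $0$, then $H + n \N$ is a cofinite subset of $\N$ that contains $0$ and is closed under adding $n$. Thus $\lambda \mapsto H_{\lambda}$ is a bijection from $n$-cores to complete residue systems with minimum $0$.

\begin{prop}
\label{variance}
Every $n$-core $\lambda$ satisfies $\Var (H_{\lambda}) = v + 2 |\lambda|$.
\end{prop}

\begin{proof}
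The complement of $M_{\lambda} + n$ in $\N$ can be written as a disjoint union in two ways:
\[
H_{\lambda} \sqcup I_{\lambda} = \{ 0, 1, \ldots , n - 1 \} \sqcup (I_{\lambda} + n).
\]
Let $c = (n - 1) / 2$ and $r = |I_{\lambda}|$. Sum the functions $t - c$ and $(t - c)^2$ over both sides. Since $(t + n - c)^2 - (t - c)^2 = n (2t + 1)$, we get
\[
\frac{1}{n} \sum_{h \in H_{\lambda}} (h - c) = r, \qquad \frac{1}{n} \sum_{h \in H_{\lambda}} (h - c)^2 = v + \sum_{t \in I_{\lambda}} (2t + 1).
\]
Therefore $\Var (H_{\lambda}) = v + 2 \sum_{t \in I_{\lambda}} t + r - r^2$, which is $v + 2 |\lambda|$ by \eqref{size}.
\end{proof}

\noindent Let $W$ be the set of the $\binom{n}{a}$ sequences that have $b$ entries equal to $a$ and $a$ entries equal to $-b$. For $x \in \mathbb{R}^n$, write
\[
V(x) = \Var (x_1, \; x_1 + x_2, \; \ldots , \; x_1 + \cdots + x_n).
\]

\begin{prop}
\label{walks}
There is an $n$-to-one map $x \mapsto \lambda$ from $W$ onto the set of $(a, b)$-cores, under which $V(x) = \Var (H_{\lambda})$.
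\end{prop}

\begin{proof}
Let $X$ be the set of all $x \in \mathbb{Z}^n$ whose entries are congruent to $a$ modulo $n$ and have sum $0$. It contains $W$, because $-b \equiv a \pmod{n}$. Given $x \in X$, put $h_i = h_0 + x_1 + \cdots + x_i$, where $h_0$ is chosen so that $\min_i h_i = 0$. Then $h_n = h_0$ and $h_i \equiv h_0 + ia \pmod{n}$. Since $\gcd (a, n) = 1$, the numbers $h_1, \ldots , h_n$ form a complete residue system. This system is $H_{\lambda}$ for a unique $n$-core $\lambda$, and $V(x) = \Var (H_{\lambda})$. Each $n$-core $\lambda$ arises from exactly $n$ sequences in $X$: we may take $h_0$ to be any element of $H_{\lambda}$, and then $h_i$ must be the element congruent to $h_0 + ia$.

It remains to show that $\lambda$ is an $(a, b)$-core exactly when $x \in W$. By \eqref{core} and the equality $M_{\lambda} = H_{\lambda} + n \N$, it is an $(a, b)$-core exactly when $h_{i - 1} + a$ and $h_i + b$ lie in $M_{\lambda}$ for $1 \le i \le n$. The least elements of $M_{\lambda}$ in the residue classes of these two numbers are $h_i$ and $h_{i - 1}$, respectively. So the condition reads $h_{i - 1} + a \ge h_i$ and $h_i + b \ge h_{i - 1}$, that is,
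\[
-b \le x_i \le a \qquad (1 \le i \le n).
\]
As $x_i \equiv a \pmod{a + b}$, this says that each $x_i$ is $a$ or $-b$. Since the entries sum to $0$, exactly $b$ of them then equal $a$.
\end{proof}

\noindent The set $W$ consists of all rearrangements of a single vector, so we can average $V$ over it by symmetry.

\begin{prop}
\label{average}
If $x \in \mathbb{R}^n$ has sum $0$, then the average of $V$ over the $n!$ permutations of the entries of $x$ is $\frac{n + 1}{12 n} \sum_i x_i^2$.
\end{prop}

\begin{proof}
The function $V$ is a quadratic form on $\mathbb{R}^n$. Its average over all permutations of the variables is a symmetric quadratic form, so it equals $\alpha \sum_i x_i^2 + \beta \big( \sum_i x_i \big)^2$ for constants $\alpha$ and $\beta$ that depend only on $n$. To find $\alpha$, take $x = (1, \ldots , 1, 1 - n)$. If the entry $1 - n$ is moved to position $j$, the partial sums are $1, \ldots , j - 1$ followed by $j - n, \ldots , 0$. These are $n$ consecutive integers, so $V = v$ for every permutation. Hence $\alpha \, n (n - 1) = v$, and $\alpha = (n + 1) / (12 n)$.
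\end{proof}

\begin{proof}[Proof of Theorem 1.2]
By Proposition \ref{walks}, the number of $(a, b)$-cores is $\binom{n}{a} / n$. By Propositions \ref{variance} and \ref{walks}, the average of $v + 2 |\lambda|$ over these cores equals the average of $V$ over $W$. Every $x \in W$ has $\sum_i x_i^2 = b a^2 + a b^2 = abn$, so Proposition \ref{average} shows that this average is $ab (n + 1) / 12$. The average size is therefore
\[
\frac{1}{2} \left( \frac{ab (n + 1)}{12} - \frac{n^2 - 1}{12} \right) = \frac{(n + 1)(ab - n + 1)}{24} = \frac{(a + b + 1)(a - 1)(b - 1)}{24}.
\]
For the coprime pair $(a, b) = (k, mk + 1)$, multiplying this by the number of cores, $\frac{1}{n} \binom{n}{k} = \frac{1}{mk + 1} \binom{(m + 1) k}{k}$, gives \eqref{total}.
\end{proof}

\section{Acknowledgements}

Each of the three propositions has antecedents. The contribution of this paper is the short proof obtained by combining them at the modulus $a + b$.

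Up to translation, $H_{\lambda}$ is the $n$-set of Fayers \cite{Fay}, or an Ap\'ery set in the language of numerical semigroups. Proposition \ref{variance} is a form of the quadratic size formula of Garvan, Kim, and Stanton \cite{GKS}. Summing a function over two decompositions of one set, as in its proof, is the idea behind the identities of Tuenter \cite{Tue} and of Gassert and Shor \cite{GS}.

The walk in Proposition \ref{walks} is Anderson's lattice path \cite{And} read cyclically, and its set of heights is a translate of the skeleton used by Gorsky, Mazin, and Vazirani \cite{GMV}. The inequalities in the proof are the analogues modulo $a + b$ of those in \cite{Joh}. The resulting identity $V(x) = v + 2 |\lambda|$ is equivalent to Even-Zohar's relation between size and Watson's statistic \cite{EZ}.

Proposition \ref{average} is known as a formula for the mean squared radius of gyration of a closed polygon; see Zirbel and Millett \cite{ZM} for equal edge lengths, and Cantarella, Deguchi, and Shonkwiler \cite{CDS} for averaging over rearrangements of the edges. Thiel and Williams \cite{TW} likewise determine an invariant quadratic polynomial from test cases, in computing the expected norm of a weight in a representation.

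\end{document}
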